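\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{An Elementary Proof of Quantile Convexity and Optimal Calibration
in Constrained Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence regions in a constrained linear inverse problem are calibrated by
maximizing a null quantile over the constraint set. Batlle, Patil, Stanley,
Ruiz Lupon, Owhadi, and Kuusela proved that, for the two statistics behind
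strict bounds methods, this quantile is convex in the parameter and is largest
at a vertex under linear constraints and at the origin under cone constraints.
Their proof depends on Pr\'ekopa's theorem on log-concave marginals and on the
Minkowski--Weyl theorem. We give a short, self-contained proof that needs
neither. Its one analytic step cuts an acceptance set along a grid and applies
the arithmetic--geometric mean inequality in each cube. The same argument
covers both statistics, every convex constraint set, and every log-concave
noise density.
\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}
  y = Kx^* + \varepsilon \in \RR^n,
\end{equation}
where the matrix $K\in\RR^{n\times p}$ is given and the unknown $x^*$ lies in a
non-empty convex set $\cX\subseteq\RR^p$. The noise has a known law $P$ with a
log-concave density $f$, meaning that
$f((1-t)u+tv)\ge f(u)^{1-t}f(v)^t$ for $0<t<1$. The leading example is
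$P=\mathcal N(0,I)$, with $\cX$ a polyhedron or a closed convex cone. Given
$H\in\RR^{k\times p}$ and $0<\alpha<1$, the task is to report a region that
contains $Hx^*$ with probability at least $1-\alpha$, whatever the value of
$x^*\in\cX$.

Inverting a test produces such a region, provided that the threshold is at
least the $1-\alpha$ quantile $Q(x)$ of the test statistic at every $x\in\cX$.
The best threshold thus solves a maximization problem whose objective has no
closed form. The main result of Batlle et al.\
\cite[Sections 5.2.2--5.2.3]{BPS} resolves this problem for two statistics,
called $\lambda^1$ and $\lambda^2_u$: the function $Q$ is convex, and its
maximum can be found among the vertices of a polyhedron or at the apex of a
cone. Our purpose is to prove this result in full by simpler means.

\subsection{Related work}

Regions based on $\lambda^2_u$ and $\lambda^1$, with conservative $\chi^2$
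thresholds, go back to Rust and Burrus \cite{RB} and Stark \cite{Stark}. The
link between their coverage and quantile maximization comes from \cite{BSP}.
For the constrained likelihood ratio statistic, which we do not treat, recent
work calibrates by simulation \cite{Stanley,Abbott}.

The closest work is \cite{BPS}, which contains the only earlier proof known to
us. It shows that each statistic is jointly convex in the parameter and the
noise, and then appeals to Pr\'ekopa's marginal theorem \cite{P71,P73} or,
alternatively, to a lemma of Kibzun and Kan \cite{KK}. The analytic difficulty
sits in those citations. The usual proofs of Pr\'ekopa's theorem establish an
integral inequality on the line, by level sets or by transport, and then induct
on the dimension; see \cite{BL,Gardner}. To locate the maximizers, \cite{BPS}
combines convexity with monotonicity along recession directions, the
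Minkowski--Weyl decomposition, and a case analysis.

We use only the weaker fact that an average of two convex sets is at least as
probable as the less probable of the two. This inequality is classical
\cite{P71,Borell}, and its use for quantiles is standard in stochastic
programming \cite{KK}. Our proof of it borrows the idea of Hadwiger and Ohmann
\cite{HO} of cutting two sets by parallel hyperplanes with matching masses,
which is also related to Knothe's map \cite{Knothe}. Hadwiger and Ohmann
approximate both sets by unions of boxes, let the boxes dictate the cuts, and
induct on the number of boxes. We instead prescribe the cuts on the
\emph{average} of the sets, where they can simply be a regular grid. We have
not seen this arrangement before, but claim no priority in so classical a
subject. The search for maximizers is the textbook argument for bounded convex
functions \cite[Section 32]{Rock}, which we write out.

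\subsection{Summary of contributions}

The theorems are those of \cite{BPS}, in slightly greater generality. The
contribution is the proof, which is simpler in three ways.
\begin{itemize}
  \item It treats $\lambda^1$ and $\lambda^2_u$, and linear and cone
  constraints, as a single case (Section~\ref{sec:setup}).
  \item It replaces the marginal theorem with an estimate of one Riemann sum,
  which involves no marginals, change of variables, or induction on the
  dimension (Section~\ref{sec:average}).
  \item It locates maximizers by restricting $Q$ to a line, with no structure
  theory of polyhedra (Section~\ref{sec:quantile}).
\end{itemize}
The main results are Theorems~\ref{thm:convex} and~\ref{thm:max}.
Section~\ref{sec:discussion}, which the proof does not use, explains why some
volume inequality is unavoidable.

\section{Test statistics and the calibration problem}
\label{sec:setup}

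Fix a convex loss $\rho:\RR^n\to[0,\infty]$ with $\rho(\varepsilon)<\infty$
almost surely. With the convention $\inf\emptyset=\infty$, define
\begin{equation}
  \label{eq:lambda}
  \lambda(\mu,y)=\inf\{\rho(y-K\xi):\ \xi\in\cX,\ H\xi=\mu\}.
\end{equation}
The choice $\rho(u)=\|u\|_2^2$ gives $\lambda^1$. The choice
$\rho(u)=\|\Pi u\|_2^2$, where $\Pi$ is the orthogonal projector onto the range
of $K$, gives $\lambda^2_u$, because
\[
  \|\Pi(y-K\xi)\|_2^2=\|y-K\xi\|_2^2-\min_{\xi'\in\RR^p}\|y-K\xi'\|_2^2 .
\]
The choice $\rho=-2\log(f/\sup f)$ gives, up to an additive constant, the
likelihood version of $\lambda^1$ from \cite[Section 8]{BPS}.

For $x\in\RR^p$, let
\[
  Z_x=\lambda(Hx,Kx+\varepsilon),\qquad
  Q(x)=\inf\{r\in\RR:\ \mathbb P(Z_x\le r)\ge1-\alpha\}\in[0,\infty].
\]
This definition of the quantile allows $Z_x$ to have atoms. The region
$\{\mu:\lambda(\mu,y)\le d(\mu)\}$ covers $Hx$ exactly when $Z_x\le d(Hx)$, so
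it has coverage at least $1-\alpha$ at $x$ if and only if $d(Hx)\ge Q(x)$. As in
\cite{BSP,BPS}, the smallest valid global and sliced thresholds are therefore
\begin{equation}
  \label{eq:thresholds}
  D^*=\sup_{x\in\cX}Q(x),\qquad d^*(\mu)=\sup_{x\in\cX,\ Hx=\mu}Q(x).
\end{equation}

Consider the acceptance sets $A(x,r)=\{u:\lambda(Hx,Kx+u)<r\}$. A point $u$
belongs to $A(x,r)$ exactly when it has a \emph{witness}: some $\xi\in\cX$ with
$H\xi=Hx$ and $\rho(u+Kx-K\xi)<r$. Since $\cX$ and $\rho$ are convex, an average
of witnesses is a witness for the average. Hence, for $0<t<1$,
\begin{equation}
  \label{eq:inclusion}
  (1-t)A(x_0,r_0)+tA(x_1,r_1)\subseteq
  A\big((1-t)x_0+tx_1,\ (1-t)r_0+tr_1\big).
\end{equation}
Taking $(x_0,r_0)=(x_1,r_1)$ shows that each acceptance set is convex, and so
Lebesgue measurable.

\section{Averaging two convex sets}
\label{sec:average}

We need one routine fact: $f\mathbf 1_A$ is Riemann integrable for every bounded
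convex set $A$. Indeed, a log-concave density is bounded and is continuous off
the boundary of its convex support, and boundaries of convex sets are null.

\begin{lemma}[Probability of an average]
\label{lem:average}
Let $A_0,A_1\subseteq\RR^n$ be convex, let $0<t<1$, and put
$A=(1-t)A_0+tA_1$. Then $P(A)\ge\min\{P(A_0),P(A_1)\}$.
\end{lemma}

\begin{proof}
By intersecting with larger and larger balls, we may assume that $A_0$ and $A_1$
are bounded. For a pair $B=(B_0,B_1)$ of convex sets $B_i\subseteq A_i$, write
\[
  m(B)=\min\{P(B_0),P(B_1)\},\qquad S(B)=(1-t)B_0+tB_1\subseteq A .
\]

\emph{One cut.} Given a pair $B$ and a coordinate hyperplane $\{u_j=a\}$, set
\[
  B_0^-=B_0\cap\{u_j\le a+ts\},\qquad
  B_1^-=B_1\cap\{u_j\le a-(1-t)s\},\qquad
  B_i^+=B_i\setminus B_i^- .
\]
For every $s\in\RR$ the two cutting levels average to $a$, so
$S(B^-)\subseteq\{u_j\le a\}$ and $S(B^+)\subseteq\{u_j>a\}$. As $s$ increases,
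$P(B_0^-)-P(B_1^-)$ moves continuously from $-P(B_1)$ to $P(B_0)$, attaining both
values. Choose $s$ where it vanishes. The cut then takes the same mass from
$B_0$ and from $B_1$, so
\begin{equation}
  \label{eq:cut}
  m(B)=m(B^-)+m(B^+).
\end{equation}

\emph{One cube.} Suppose that $m(B)>0$ and that $S(B)$ lies in an axis-parallel
cube $R$ of side $\delta$. Let $w_{ij}$ be the width of $B_i$ in coordinate $j$,
so that $P(B_i)\le(\sup_{B_i}f)\prod_jw_{ij}$. The width of $S(B)$ in coordinate
$j$ is $(1-t)w_{0j}+tw_{1j}\le\delta$, whence $w_{0j}^{1-t}w_{1j}^t\le\delta$ by
the arithmetic--geometric mean inequality. By log-concavity,
\begin{equation}
  \label{eq:cube}
  m(B)\le P(B_0)^{1-t}P(B_1)^t
  \le\delta^n\Big(\sup_{B_0}f\Big)^{1-t}\Big(\sup_{B_1}f\Big)^{t}
  \le\delta^n\sup_{S(B)}f\le\delta^n\sup_R\,(f\mathbf 1_A).
\end{equation}

\emph{Summing.} Cover $A$ by a finite grid of half-open cubes of side $\delta$.
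Starting from $(A_0,A_1)$, cut all current pairs by each grid hyperplane in turn.
By \eqref{eq:cut}, the total of $m$ never changes. Each final pair with $m(B)>0$
has $S(B)$ non-empty and inside one cube. Different pairs get different cubes,
because some cut separated them. Thus \eqref{eq:cube} gives
\[
  \min\{P(A_0),P(A_1)\}\le\sum_R\delta^n\sup_R\,(f\mathbf 1_A).
\]
The right side is an upper Riemann sum, which tends to $P(A)$ as $\delta\to0$.
\end{proof}

\section{Convexity and maximization of the quantile function}
\label{sec:quantile}

\subsection{Convexity}

\begin{theorem}[Convexity of the quantile function]
\label{thm:convex}
For every $0<\alpha<1$, the function $Q:\RR^p\to[0,\infty]$ is convex, and it is
bounded on $\cX$.
\end{theorem}

\begin{proof}
Let $r_i>Q(x_i)$ for $i=0,1$, so that $P(A(x_i,r_i))\ge1-\alpha$. By
Lemma~\ref{lem:average}, the left side of \eqref{eq:inclusion} has probability at
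least $1-\alpha$, and hence so does the right side. This gives
\[
  Q((1-t)x_0+tx_1)\le(1-t)r_0+tr_1 ,
\]
and convexity follows on letting $r_i\downarrow Q(x_i)$. For $x\in\cX$, the
choice $\xi=x$ in \eqref{eq:lambda} gives $Z_x\le\rho(\varepsilon)$. So $Q(x)$ is
at most the $1-\alpha$ quantile of $\rho(\varepsilon)$, which is finite.
\end{proof}

\subsection{Maximization}

\begin{theorem}[Location of the maximizers]
\label{thm:max}
For every $0<\alpha<1$, the following hold.
\begin{enumerate}
  \item[(i)] If $\cP\subseteq\cX$ is a polyhedron with at least one vertex, then
  $\sup_{\cP}Q$ is attained at a vertex of $\cP$.
  \item[(ii)] Let $\cS\subseteq\cX$ be non-empty, closed, and convex. If $\cS$ is
  an affine subspace, then $Q$ is constant on $\cS$. Otherwise, $Q$ has the same
  supremum over $\cS$ as over its relative boundary.
  \item[(iii)] If $\cX+z\subseteq\cX$, then $Q(x+z)\le Q(x)$ for all $x\in\RR^p$.
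  In particular, if $\cX$ is a closed convex cone, then $\sup_{\cX}Q=Q(0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A convex function on a segment is largest at an endpoint. A bounded convex
function on $[0,\infty)$ is non-increasing, since a positive slope would persist.
Theorem~\ref{thm:convex} therefore yields:
\begin{quote}
$(*)$ On a closed segment or half-line in $\cX$, the function $Q$ is largest at
an endpoint. On a full line in $\cX$, it is constant.
\end{quote}

(i) Write $\cP=\{x:Gx\le g\}$ and fix $x\in\cP$. Among the points $v\in\cP$ with
$Q(v)\ge Q(x)$, choose one at which the most inequalities are tight. If $v$ is
not a vertex, it is the midpoint of a non-trivial segment in $\cP$, and the
inequalities tight at $v$ stay tight on the line $\ell$ through that segment. A
polyhedron with a vertex contains no line, so by $(*)$ the set $\ell\cap\cP$ has
an endpoint $w$ with $Q(w)\ge Q(v)$. A further inequality is tight at $w$,
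contrary to the choice of $v$. So $v$ is one of the finitely many vertices.

(ii) The affine case is immediate from $(*)$. Otherwise, join any $x\in\cS$ by a
line $\ell$ to a point of the affine hull of $\cS$ that is not in $\cS$. By $(*)$,
the set $\ell\cap\cS$ has an endpoint $w$ with $Q(w)\ge Q(x)$, and $w$ lies on the
relative boundary of $\cS$.

(iii) We use the observation behind the recession lemma of \cite{BPS}. If $\xi$ is
a witness for $u\in A(x,r)$, then $\xi+z$ is a witness for $u\in A(x+z,r)$. Hence
$Z_{x+z}\le Z_x$. For a cone, take $x=0$ and any $z\in\cX$.
\end{proof}

Applied to $\cX$ and to its slices $\{x\in\cX:Hx=\mu\}$, the theorem locates the
suprema in \eqref{eq:thresholds}. Together with Theorem~\ref{thm:convex}, it
contains all five convexity and maximization theorems of
\cite[Sections 5.2.2--5.2.3]{BPS}.

\begin{remark}
The statements in \cite{BPS} tacitly require that a vertex exists in (i) and that
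the relative boundary is non-empty in (ii). If $\cP=\{x:Gx\le g\}$ is non-empty
and has no vertex, then $Q$ is constant along $\ker G$ by $(*)$, and (i) applies
to $\cP\cap(\ker G)^\perp$.
\end{remark}

\begin{corollary}[Optimal thresholds under non-negativity]
Let $\cX=\{x:x\ge0\}$. Then $D^*$ is the $1-\alpha$ quantile of
\[
  \inf\{\rho(\varepsilon-K\xi):\ \xi\ge0,\ H\xi=0\}.
\]
For $\mu\in H\cX$, the threshold $d^*(\mu)$ is the largest value of $Q$ at a vertex
of $\{x\ge0:Hx=\mu\}$. If $H=h^\top$ and $\mu\ne0$, these vertices are the points
$(\mu/h_i)e_i$ with $\mu h_i>0$.
\end{corollary}

\begin{proof}
The displayed variable is $Z_0$, so the first claim is Theorem~\ref{thm:max}(iii).
A non-empty slice of the orthant has vertices, namely its points whose non-zero
coordinates index linearly independent columns of $H$. Now apply
Theorem~\ref{thm:max}(i).
\end{proof}

\section{Discussion}
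\label{sec:discussion}

Theorem~\ref{thm:max}(iii) holds for any noise law, and one might hope that the
vertex theorem could also be proved without a step like Lemma~\ref{lem:average}.
However, its Gaussian case already contains the Brunn--Minkowski inequality for
polytopes, in one of its standard equivalent forms.

\begin{proposition}[The vertex theorem implies Brunn--Minkowski]
Theorem~\ref{thm:max}(i), for $\lambda^1$ with $P=\mathcal N(0,I)$ and linear
constraints, implies that
$\operatorname{vol}((1-t)C_0+tC_1)\ge\min_i\operatorname{vol}(C_i)$ for all
full-dimensional polytopes $C_0,C_1\subset\RR^n$ and all $0<t<1$.
\end{proposition}

\begin{proof}
Translate $C_0$ and $C_1$ to contain the origin, and put $C_s=(1-s)C_0+sC_1$. For
$\delta>0$, take the polytope $\cX=\{(u,s):0\le s\le1,\ u\in\delta C_s\}$, with
$K(u,s)=u$ and $H(u,s)=s$. Then $Z_{(0,s)}$ is the squared distance from
$\varepsilon$ to $\delta C_s$, so $Q(0,s)=0$ if and only if
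$P(\delta C_s)\ge1-\alpha$. At the level $1-\alpha=\min_iP(\delta C_i)$, the
function $Q$ vanishes at both vertices of $\cP=\{0\}\times[0,1]$, hence on all of
$\cP$. Thus $P(\delta C_t)\ge\min_iP(\delta C_i)$. Divide by $\delta^n$ and let
$\delta\to0$.
\end{proof}

The grid argument also reaches the heavy-tailed laws studied by Borell
\cite{Borell}. Suppose only that $f$ is bounded and $f^{-1/n}$ is convex, as for
multivariate Student and Cauchy noise. In the estimate for one cube, the bound
$m(B)\le(\sup_{B_i}f)\prod_jw_{ij}$ gives
\[
  \inf_{B_i}f^{-1/n}\le m(B)^{-1/n}\cdot\frac1n\sum_{j=1}^nw_{ij},\qquad i=0,1 .
\]
Averaging with weights $1-t$ and $t$ yields
$\inf_{S(B)}f^{-1/n}\le m(B)^{-1/n}\delta$, that is,
$m(B)\le\delta^n\sup_{S(B)}f$. Nothing else changes, so both theorems hold for
the least squares statistics $\lambda^1$ and $\lambda^2_u$ under such noise.

The constrained likelihood ratio statistic $\lambda^2_c$ is not of the form
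\eqref{eq:lambda}, and its quantile need not be convex \cite{BPS}. Our argument
does not address its optimal calibration, which \cite{BPS} leaves open.

\end{document}
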